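\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\scalprod}[2]{\left\langle {#1},{#2}\right\rangle}
\newcommand{\dom}{{\cal D}}
\newcommand{\h}{{\cal H}}
\newcommand{\hfin}{{\cal H}_{\rm fin}}
\newcommand{\ff}{{\cal F}}
\newcommand{\mm}{{\mathfrak M}}
\newcommand{\alg}{{\mathfrak A}}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\rx}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\rhocrit}{\rho_{\rm crit}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Stability of Equilibria with a Condensate,\\ without a Virial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a quantum dot which exchanges particles with an infinite ideal Bose
gas containing a condensate. Merkli proved that the equilibrium states of this
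system have the property of Return to Equilibrium in a weak coupling sense. We
give a short proof of his theorem, under weaker assumptions on the form factor.

The virial theorem and the positive commutator estimate of the original proof
are replaced by one exact identity for the kernel of the Liouvillian. It is
obtained by integrating the Heisenberg equation of a single creation operator
over all times. No derivative of the form factor is used.
\end{abstract}

\section{Introduction}

The subject of this note is the long-time behaviour of a finite quantum system
coupled to a Bose gas above the critical density. At a given temperature such a
gas has a whole family of extremal equilibrium states, labelled by
$\xi=(r,\theta)$, its density and the phase of its condensate. Merkli [M2] showed
that, after the coupling is switched on, each of them attracts its local
perturbations in the ergodic mean, up to an error which vanishes with the
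coupling constant $\lambda$. Our purpose is to give an elementary proof of this
result, Theorem 2.1 of [M2].

\subsection{Return to Equilibrium and the infrared problem}

Without a condensate, Return to Equilibrium at fixed small $\lambda$ has been
derived from the spectral analysis of the Liouvillian $L_\lambda$, by complex
deformation [JP, BFS] and by commutator methods [M1, DJ, FM]; see also [M\o].
These methods restrict the infrared behaviour of the form factor $g$. The dot
feels the condensate only if $g(0)\neq0$, and to reach this case [M2] proves a
new virial theorem, which involves four commutators of $L_\lambda$ with the
generator of dilations. It is combined with a positive commutator estimate
depending on three auxiliary parameters.

De Roeck and Kupiainen [DK] later avoided spectral theory by means of a polymer
expansion, which gives convergence of the reduced dynamics at fixed small
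$\lambda$. They need the correlation function of the reservoir to be integrable
in time. For non-relativistic Bosons with $g(0)\neq0$ this fails, since the
Fourier transform of that function behaves like $|E|^{-1/2}$ near $E=0$.

\subsection{Outline of the argument}

Let $f_t$ be a freely moving one-particle wave packet. The Heisenberg derivative
of the creation operator $a^*(f_t)$ is $i\lambda$ times a {\it matrix} $D(t)$,
acting on the dot alone. We are free to choose $f$, and we give it energies close
to the Bohr frequency of the dot. Then $D(t)$ decays rapidly, whatever $g$ does
in the infrared. As $t\to\pm\infty$ the packet is far away, and eigenvectors of
$L_\lambda$ do not see it. Hence
\[
\ker L_\lambda\ \perp\ {\rm Ran}\ \lambda\int_\rx
e^{itL_\lambda}D(t)e^{-itL_\lambda}\,dt .
\]
We divide by $\lambda$ and {\it then} let $\lambda\to0$. What remains is the
detailed balance relation of the dot, which singles out the Gibbs state.

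That asymptotic annihilation operators vanish on eigenvectors is a classical fact
of scattering theory, see H\o egh-Krohn [HK] and Derezi\'nski and G\'erard [DG].
It has been used to study ground states in [AHH, Hi]. Our step is to apply it to
the Liouvillian, in both time directions at once, as a substitute for the virial
theorem. The passage from a vanishing integral over all times to a KMS relation
is akin to the argument of Haag, Kastler and Trych-Pohlmeyer [HKT]. The model is
that of [M2], and so is the approximation by elements of the commutant in
Section \ref{proofstab}. No theorem or lemma of [M2] is used.

\section{Definition of the model and main results}

In Section \ref{model} we describe the system at a fixed value of $\xi$. The
results are stated in Section \ref{results}, where we also reduce the stability
theorem to a statement on the kernel of the Liouvillian. That statement is proved
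in Sections \ref{identity} and \ref{proofkernel}.

\subsection{Definition of the model}
\label{model}

\subsubsection{Non-interacting system}

The dot has Hilbert space $\cx^d$, with basis $\varphi_0,\ldots,\varphi_{d-1}$,
and Hamiltonian $H_1\varphi_j=j\varphi_j$. Its raising and lowering operators are
given by $G_+\varphi_j=\varphi_{j+1}$ (with $\varphi_d=0$) and $G_-=G_+^*$. The
Bosons have dispersion $\omega(k)=|k|$ or $\omega(k)=|k|^2$, $k\in\rx^3$. We fix
$0<\beta<\infty$ and put $\rho=(e^{\beta\omega}-1)^{-1}$. The algebra of
observables is $\alg={\cal B}(\cx^d)\otimes{\mathfrak W}$, where ${\mathfrak W}$
is the Weyl algebra over the functions $f\in L^2(\rx^3,(1+\rho)d^3k)$ having a
value $f(0)$ at the origin.

Let $\ff$ be the Bosonic Fock space over $L^2(\rx^3)$, with vacuum $\Omega_\ff$
and Weyl operators $W_\ff(f)$, and let
\[
\h=\cx^d\otimes\cx^d\otimes\ff\otimes\ff .
\]
We write $X^\ell$ and $X^{\rm r}$ for a matrix $X$ acting on the first and on the
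second factor $\cx^d$. The indices $1,2$ in $a_j$, $a^*_j$, $\dG_j$ refer to the
two Fock factors. The total number operator is $N$, and $\hfin$ is the space of
vectors with finitely many particles. Scalar products are antilinear in the first
argument.

For $\xi=(r,\theta)\in[\rhocrit,\infty)\times S^1$, the extremal equilibrium
state with label $\xi$ is described by the representation [AW, LP]
\[
\pi_\xi(X\otimes W(f))=e^{-i\Phi(f,\xi)}\,X\otimes\one\otimes
W_\ff(\sqrt{1+\rho}\,f)\otimes W_\ff(\sqrt\rho\,\overline f),
\]
where $\Phi(f,\xi)$ is a fixed real multiple of
$\sqrt{r-\rhocrit}\,{\rm Re}(f(0)e^{-i\theta})$, and by the unit vector
\begin{equation}
\Omega_0=Z^{-1/2}\sum_{j=0}^{d-1}e^{-\beta j/2}\,
\varphi_j\otimes\varphi_j\otimes\Omega_\ff\otimes\Omega_\ff .
\label{gibbs}
\end{equation}
The von Neumann algebra $\mm=\pi_\xi(\alg)''$ does not depend on $\xi$. The vector
$\Omega_0$ is cyclic and separating for $\mm$, and it is a $\beta$-KMS vector for
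the dynamics generated by
\[
L_0=H_1^\ell-H_1^{\rm r}+\dG_1(\omega)-\dG_2(\omega).
\]
We denote its modular conjugation by $J$. The operator
$\dG_1(\omega)-\dG_2(\omega)$ on $\ff\otimes\ff$ has no eigenvector apart from the
vacuum, so
\begin{equation}
\ker L_0={\rm span}\{\varphi_j\otimes\varphi_j\otimes\Omega_\ff\otimes\Omega_\ff
\ :\ 0\le j\le d-1\}.
\label{ker0}
\end{equation}

\subsubsection{Interacting system}

The coupling is $G_+\otimes a(g)+G_-\otimes a^*(g)$, with a form factor $g$
satisfying Condition (A1$'$) below. In the representation $\pi_\xi$ it becomes
the selfadjoint operator
\[
V_\xi=G_+^\ell\big(a_1(\sqrt{1+\rho}\,g)+a_2^*(\sqrt\rho\,\overline g)+z_\xi\big)
+{\rm adjoint},
\]
affiliated with $\mm$. The number $z_\xi$ is the contribution of the condensate.
It is a fixed multiple of $\sqrt{r-\rhocrit}\,\overline{g(0)}e^{i\theta}$, and its
value will play no role. The interacting Liouvillian is
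$L_{\lambda,\xi}=L_0+\lambda I_\xi$, $\lambda\in\rx$, where
\begin{align}
I_\xi=V_\xi-JV_\xi J
&=G_+^\ell\big(a_1(\sqrt{1+\rho}\,g)+a_2^*(\sqrt\rho\,\overline g)+z_\xi\big)
\nonumber\\
&\quad-G_+^{\rm r}\big(a_1^*(\sqrt\rho\,g)+a_2(\sqrt{1+\rho}\,\overline g)
+\overline{z_\xi}\big)+{\rm adjoint}.
\label{I}
\end{align}

Condition (A1$'$) gives $(1+\omega)\sqrt{1+\rho}\,g\in L^2$. By Nelson's
commutator theorem ([RS], Theorem X.37), with comparison operator
$\one+\dG_1(1+\omega)+\dG_2(1+\omega)$, both $L_0+\lambda V_\xi$ and
$L_0+\lambda I_\xi$ are essentially selfadjoint on $\hfin\cap\dom(L_0)$. Moreover
$\Omega_0\in\dom(e^{c|V_\xi|})$ for all $c>0$, since vectors in $\hfin$ are entire
for operators linear in the field. These are the hypotheses of the perturbation
theory of KMS states of Derezi\'nski, Jak\v si\'c and Pillet ([DJP], Sections 3
and 5), which yields the following.
\begin{itemize}
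\item[(K1)] $\sigma^t_{\lambda,\xi}=e^{itL_{\lambda,\xi}}(\cdot)
e^{-itL_{\lambda,\xi}}$ is a group of $*$automorphisms of $\mm$.
\item[(K2)] The vector $\Psi_\lambda^\xi=e^{-\beta(L_0+\lambda V_\xi)/2}\Omega_0$
exists, is cyclic and separating for $\mm$, and lies in $\ker L_{\lambda,\xi}$.
Its normalization $\Omega_\lambda^\xi$ defines a
$(\beta,\sigma^t_{\lambda,\xi})$-KMS state.
\item[(K3)] The Golden--Thompson inequality
$\|\Psi^\xi_\lambda\|\le\|e^{-\beta\lambda V_\xi/2}\Omega_0\|$ holds.
\end{itemize}
By Jensen's inequality and (K3),
\[
\langle\Omega_0,\Omega_\lambda^\xi\rangle\ \ge\
e^{-\beta\lambda\scalprod{\Omega_0}{V_\xi\Omega_0}/2}\,
\|e^{-\beta\lambda V_\xi/2}\Omega_0\|^{-1}.
\]
The right side tends to $1$ as $\lambda\to0$, and we recover the well known fact
\begin{equation}
\lim_{\lambda\to0}\|\Omega^\xi_\lambda-\Omega_0\|=0.
\label{kmsconv}
\end{equation}
All these objects are measurable in $\xi$, being the fibers of the direct integral
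which describes the full system. For $A,B\in\alg$ we write
\begin{align*}
\omega^\xi_{\beta,\lambda}(A)
&=\langle\Omega^\xi_\lambda,\pi_\xi(A)\Omega^\xi_\lambda\rangle,\\
\omega^\xi_{\beta,\lambda}(B^*\sigma^t_\lambda(A)B)
&=\langle\pi_\xi(B)\Omega^\xi_\lambda,
\sigma^t_{\lambda,\xi}(\pi_\xi(A))\,\pi_\xi(B)\Omega^\xi_\lambda\rangle .
\end{align*}

\subsection{Main results}
\label{results}

The form factor is subject to two conditions.
\begin{itemize}
\item[(A1$'$)] {\it Regularity.} The function $g$ is continuous on $\rx^3$, and
$(\omega^{-1/2}+\omega)g\in L^2(\rx^3)$.
\item[(A2)] {\it Effective coupling.} In polar coordinates,
$\int_{S^2}|g(1,\sigma)|^2d\sigma\neq0$.
\end{itemize}
{\it Remark.} Condition (A2) is the one of [M2]. Condition (A1$'$) follows from
Condition (A1) of that paper, which asks that $g\in C^4(\rx^3)$, that
$(1+\omega)^2g\in L^2$, and that $(1+\omega^{-1/2})(k\cdot\nabla_k)^jg\in L^2$ for
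$j=0,\ldots,4$. Thus the next theorem contains Theorem 2.1 of [M2], for both
dispersion relations.

\begin{theorem}{\bf (Weak coupling return to equilibrium).}
\label{stab}
Assume (A1$\,'$) and (A2). The limits $T\to\infty$ below exist for all $\lambda$.
Given $\epsilon>0$, $\xi\in[\rhocrit,\infty)\times S^1$ and $B\in\alg$, there is a
$\lambda_0(\epsilon,\xi,B)>0$ such that
\begin{equation}
\left|\lim_{T\to\infty}\frac1T\int_0^T
\omega^\xi_{\beta,\lambda}(B^*\sigma^t_\lambda(A)B)\,dt
-\omega^\xi_{\beta,\lambda}(B^*B)\,\omega^\xi_{\beta,\lambda}(A)\right|
<\epsilon\|A\|
\label{main1}
\end{equation}
for $0<|\lambda|<\lambda_0$ and all nonzero $A\in\alg$. For every probability
measure $\mu$ on $[\rhocrit,\infty)\times S^1$ and all $A,B\in\alg$,
\begin{multline}
\lim_{\lambda\to0}\lim_{T\to\infty}\frac1T\int_0^Tdt\int d\mu(\xi)\,
\omega^\xi_{\beta,\lambda}(B^*\sigma^t_\lambda(A)B)\\
=\int d\mu(\xi)\,\omega^\xi_{\beta,0}(B^*B)\,\omega^\xi_{\beta,0}(A).
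\label{main2}
\end{multline}
\end{theorem}

Here and below, $\lambda\to0$ is taken through nonzero values. We deduce Theorem
\ref{stab} from the following result.

\begin{theorem}{\bf (Structure of the kernel of $L_{\lambda,\xi}$).}
\label{kernel}
Assume (A1$\,'$) and (A2), fix $\xi$, and let $Q_\lambda$ be the orthogonal
projection onto $\ker L_{\lambda,\xi}\cap\{\Omega^\xi_\lambda\}^\perp$. Then
$Q_\lambda\to0$ strongly as $\lambda\to0$.
\end{theorem}

{\it Remark.} Theorem \ref{kernel} is Corollary 2.4 of [M2] at fixed $\xi$ and
$\beta$, which is what Theorem \ref{stab} requires. We do not address uniformity
in these parameters, and we do not reprove the virial theorem of [M2], which has
other applications. Like [M2], we do not show that $Q_\lambda=0$ for small
$\lambda\neq0$.

\subsubsection{Proof of Theorem \ref{stab}}
\label{proofstab}

We fix $\xi$ and drop it from the notation. Put $x=\pi_\xi(A)$ and $b=\pi_\xi(B)$.
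The linear functionals
\[
F_T(\psi)=\frac1T\int_0^T\big\langle b\Omega_\lambda,
\big(\sigma^t_\lambda(x)-\omega_{\beta,\lambda}(A)\big)\psi\big\rangle\,dt,
\qquad\psi\in\h,
\]
have norm at most $2\|A\|\,\|B\|$. Any $b'\in\mm'$ commutes with
$\sigma_\lambda^t(x)$, and $L_\lambda\Omega_\lambda=0$. So von Neumann's ergodic
theorem gives, as $T\to\infty$,
\begin{align*}
F_T(b'\Omega_\lambda)
&=\frac1T\int_0^T\big\langle b'^*b\Omega_\lambda,
\big(e^{itL_\lambda}-|\Omega_\lambda\rangle\langle\Omega_\lambda|\big)
x\Omega_\lambda\big\rangle\,dt\\
&\longrightarrow\ \scalprod{Q_\lambda b'^*b\Omega_\lambda}{x\Omega_\lambda}.
\end{align*}
Since $\Omega_\lambda$ is separating for $\mm$, the space $\mm'\Omega_\lambda$ is
dense, and $F(\psi)=\lim_TF_T(\psi)$ exists for all $\psi$. The left side of
(\ref{main1}) is $|F(b\Omega_\lambda)|$. For every $b'\in\mm'$,
\[
|F(b\Omega_\lambda)|\le\|A\|\Big(2\|B\|\,\|(b-b')\Omega_\lambda\|
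+\|Q_\lambda b'^*b\Omega_\lambda\|\Big).
\]
The bracket does not depend on $A$. By (\ref{kmsconv}) and Theorem \ref{kernel} it
tends to $2\|B\|\,\|(b-b')\Omega_0\|$ as $\lambda\to0$. As $\mm'\Omega_0$ is dense,
we can fix $b'$ so that this limit is less than $\epsilon$. This proves
(\ref{main1}).

The integrand on the left side of (\ref{main2}) is bounded by $\|A\|\,\|B\|^2$. By
Fubini's theorem and dominated convergence, both limits may be taken under the
integral over $\xi$. Then (\ref{main2}) follows from (\ref{main1}) and
(\ref{kmsconv}).\qed

\section{A scattering identity for the kernel of the Liouvillian}
\label{identity}

From now on $\xi$ is fixed and omitted. For $f\in L^2(\rx^3)$ put
$f_t=e^{-it\omega}f$, so that $a_1^*(f_t)=e^{-itL_0}a_1^*(f)e^{itL_0}$. By
(\ref{I}) and the canonical commutation relations, we have on $\dom(N)$
\begin{equation}
[I,a_1^*(f_t)]=D(t):=
\langle\sqrt{1+\rho}\,g,f_t\rangle\,G_+^\ell
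-\langle\sqrt\rho\,g,f_t\rangle\,G_-^{\rm r}.
\label{D}
\end{equation}
The condensate has dropped out of this commutator.

\begin{theorem}{\bf (Scattering identity).}
\label{scatt}
Suppose that $\int_\rx\|D(t)\|\,dt<\infty$, and define a bounded operator by the
strong integral
\[
Y_\lambda=\int_\rx e^{itL_\lambda}D(t)e^{-itL_\lambda}\,dt .
\]
If $\lambda\neq0$, then ${\rm Ran}\,Y_\lambda$ is orthogonal to $\ker L_\lambda$.
\end{theorem}

We first justify the Heisenberg equation for $a_1^*(f_t)$.

\begin{lemma}
\label{heis}
(a) For each $t$, $e^{itL_\lambda}\to e^{itL_0}$ strongly as $\lambda\to0$.

\noindent
(b) If $\eta\in\hfin$, then $e^{-itL_\lambda}\eta\in\dom(N)$ and
\begin{equation}
e^{itL_\lambda}a_1^*(f_t)e^{-itL_\lambda}\eta
=a_1^*(f)\eta+i\lambda\int_0^te^{isL_\lambda}D(s)e^{-isL_\lambda}\eta\,ds .
\label{heq}
\end{equation}
\end{lemma}

{\it Proof.} The operator $I$ changes the particle number by at most one and
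satisfies $\|I\eta\|\le C\|(N+1)^{1/2}\eta\|$, while $e^{itL_0}$ commutes with $N$.
Duhamel's formula
\[
e^{-itL_\lambda}\eta=e^{-itL_0}\eta
-i\lambda\int_0^te^{-i(t-s)L_\lambda}Ie^{-isL_0}\eta\,ds
\]
holds on $\hfin\cap\dom(L_0)$, hence on $\hfin$ by continuity on each subspace
$N\le m$. This gives (a).

Put $U(t)=e^{itL_0}e^{-itL_\lambda}$ and $I(t)=e^{itL_0}Ie^{-itL_0}$. Iterating the
formula produces the Dyson series
\[
U(t)\eta=\sum_{n\ge0}(-i\lambda)^n\int_0^tdt_1\cdots\int_0^{t_{n-1}}dt_n\
I(t_1)\cdots I(t_n)\eta .
\]
Indeed, if $\eta$ has at most $m$ particles, then the $n$-th term and the $n$-th
remainder have norm at most $(C|\lambda t|)^n\sqrt{(m+n)!}\,\|\eta\|/n!$. The
$n$-th term has at most $m+n$ particles. Therefore the series and its termwise
derivative converge in the graph norm of $N$, locally uniformly in $t$, and
$\partial_tU(t)\eta=-i\lambda I(t)U(t)\eta$ in that norm. For $\eta,\eta'\in\hfin$
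we obtain, using (\ref{D}),
\begin{align*}
\partial_t\scalprod{U(t)\eta'}{a_1^*(f)U(t)\eta}
&=i\lambda\scalprod{U(t)\eta'}{[I(t),a_1^*(f)]U(t)\eta}\\
&=i\lambda\scalprod{\eta'}{e^{itL_\lambda}D(t)e^{-itL_\lambda}\eta}.
\end{align*}
Since $U(t)^*a_1^*(f)U(t)=e^{itL_\lambda}a_1^*(f_t)e^{-itL_\lambda}$ and $\hfin$ is
dense, integration gives (\ref{heq}).\qed

{\it Proof of Theorem \ref{scatt}.} Let $\eta\in\hfin$ and
$v_t=a_1^*(f_t)e^{-itL_\lambda}\eta$. By (\ref{heq}) and the integrability of $D$,
we have $\sup_t\|v_t\|<\infty$.

Let $\zeta$ be obtained by applying finitely many creation operators to a vector
of $\cx^d\otimes\cx^d\otimes\Omega_\ff\otimes\Omega_\ff$. Then $a_1(f_t)\zeta$ is a
finite sum of fixed vectors with coefficients $\scalprod{f_t}{h}$, $h\in L^2$.
These coefficients vanish as $|t|\to\infty$ by the Riemann--Lebesgue lemma, because
$\omega$ has absolutely continuous spectrum. Hence
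\[
|\scalprod{\zeta}{v_t}|\le\|a_1(f_t)\zeta\|\,\|\eta\|\longrightarrow0 .
\]
Such vectors $\zeta$ are total in $\h$, so $v_t\to0$ weakly as $t\to\pm\infty$.

Now let $\psi\in\ker L_\lambda$. We subtract (\ref{heq}) at time $-t$ from
(\ref{heq}) at time $t$ and take the scalar product with $\psi$:
\[
\scalprod{\psi}{v_t-v_{-t}}
=i\lambda\int_{-t}^t\scalprod{\psi}{e^{isL_\lambda}D(s)e^{-isL_\lambda}\eta}ds .
\]
Letting $t\to\infty$ gives $\lambda\scalprod{\psi}{Y_\lambda\eta}=0$ for all $\eta$
in the dense set $\hfin$.\qed

\section{Proof of Theorem \ref{kernel}}
\label{proofkernel}

We begin by choosing $f$. Define the spectral density $\gamma$ of $g$ by
\[
\int_{\rx^3}u(\omega(k))\,|g(k)|^2d^3k=\int_0^\infty u(E)\gamma(E)\,dE,
\]
for bounded measurable $u$. If $\omega=|k|^p$, $p=1,2$, then
$\gamma(E)=p^{-1}E^{3/p-1}\int_{S^2}|g(E^{1/p},\sigma)|^2d\sigma$. Thus $\gamma$ is
continuous on $(0,\infty)$, and $\gamma(1)>0$ by (A2). Take
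$\chi\in C_0^\infty((0,\infty))$ with $\chi(1)=1$ and $\gamma>0$ on the support of
$\chi$, and set
\[
f=\frac{\chi(\omega)}{\gamma(\omega)\sqrt{1+\rho}}\ g\ \in L^2(\rx^3).
\]
Since $\rho/(1+\rho)=e^{-\beta\omega}$, formula (\ref{D}) becomes
\[
D(t)=\int_\rx e^{-itE}\chi(E)\big(G_+^\ell-e^{-\beta E/2}G_-^{\rm r}\big)\,dE .
\]
This is a Schwartz function of $t$, so Theorem \ref{scatt} applies and
$Q_\lambda Y_\lambda=0$ for $\lambda\ne0$. By Lemma \ref{heis}(a) and dominated
convergence, $Y_\lambda\to Y_0$ strongly. Conjugation with $e^{itL_0}$ multiplies
both $G_+^\ell$ and $G_-^{\rm r}$ by $e^{it}$, so Fourier inversion gives
\begin{equation}
Y_0=2\pi\big(G_+^\ell-e^{-\beta/2}G_-^{\rm r}\big).
\label{Y0}
\end{equation}

Let ${\cal N}$ be the set of $\eta\in\h$ such that $Q_\lambda\eta\to0$ as
$\lambda\to0$. It is a closed subspace, because $\|Q_\lambda\|\le1$. For all
$\eta\in\h$ and $t\in\rx$ we have
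\begin{align*}
Q_\lambda\Omega_0&=Q_\lambda(\Omega_0-\Omega_\lambda),\\
Q_\lambda(e^{itL_0}-\one)\eta&=Q_\lambda(e^{itL_0}-e^{itL_\lambda})\eta,\\
Q_\lambda Y_0\eta&=Q_\lambda(Y_0-Y_\lambda)\eta,
\end{align*}
and the three right sides tend to zero. So ${\cal N}$ contains $\Omega_0$ and the
ranges of $e^{itL_0}-\one$ and of $Y_0$. Any $\psi\in{\cal N}^\perp$ therefore
satisfies
\[
\psi\perp\Omega_0,\qquad\psi\in\ker L_0,\qquad Y_0^*\psi=0 .
\]
By (\ref{ker0}),
$\psi=\sum_jc_j\,\varphi_j\otimes\varphi_j\otimes\Omega_\ff\otimes\Omega_\ff$, and by
(\ref{Y0}),
\[
0=Y_0^*\psi=2\pi\sum_{j=1}^{d-1}\big(c_j-e^{-\beta/2}c_{j-1}\big)\,
\varphi_{j-1}\otimes\varphi_j\otimes\Omega_\ff\otimes\Omega_\ff .
\]
Hence $c_j=e^{-\beta j/2}c_0$, so $\psi$ is a multiple of $\Omega_0$, see
(\ref{gibbs}). Being orthogonal to $\Omega_0$, it vanishes. Thus ${\cal N}=\h$.\qed

{\it Remark.} On $\ker L_0$, the operator $Y_0Y_0^*$ is a positive multiple of the
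tridiagonal level shift matrix in Lemma 5.1 of [M2]. There the Fermi Golden Rule
appears at second order in $\lambda$ and has to dominate a number of error terms.
Here a factor of that matrix appears at first order, in an identity with no error
term.

\end{document}
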